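\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mrk}{mrk}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb{F}}

\title{A note on approximating the inversion number of oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph $D$ is to reverse every edge inside that set, and the inversion number $\inv(D)$ is the least number of inversions that make $D$ acyclic. Deciding whether $\inv(D)\le 1$ is known to be NP-complete, which rules out approximation ratios below $2$ unless $\mathrm{P}=\mathrm{NP}$. We show that it is NP-hard to distinguish $n$-vertex oriented graphs with $\inv(D)=1$ from those with $\inv(D)\ge n^{1/(\log\log n)^c}$, for an absolute constant $c$. In particular, the inversion number has no constant-factor or polylogarithmic approximation unless $\mathrm{P}=\mathrm{NP}$. Under the planted clique conjecture, the gap widens to $1$ versus $n^{1/2-\varepsilon}$. The proofs use the link between inversions and minimum rank over $\F_2$ that Behague, Johnston, Morrison and Ogden exploited for dijoins.
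\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph. We \emph{invert} a set $X\subseteq V(D)$ by reversing all the edges of $D[X]$. A \emph{decycling family} is a list of sets whose successive inversion leaves no directed cycle, and the \emph{inversion number} $\inv(D)$ is the length of a shortest such list. The parameter goes back to Belkhechine~\cite{Bel} and to Belkhechine, Bouaziz, Boudabbous and Pouzet~\cite{BBBP}. Its maximum over oriented graphs of order $n$ is $(1+o(1))n$~\cite{APSSW,AHH}.

Bang-Jensen, Costa Ferreira da Silva and Havet~\cite{BSH} proved that deciding whether $\inv(D)\le 1$ is NP-complete, and conjectured the same for every fixed positive bound. Alon, Powierski, Savery, Scott and Wilmer~\cite{APSSW} confirmed this. They also showed that the problem is fixed-parameter tractable on tournaments, and Antony, Chandran, Jacob and Sandeep~\cite{ACJS} have since given further parameterised algorithms.

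These results say little about approximation. The first shows that it is hard to tell $1$ from $2$, and so excludes ratios below $2$ unless $\mathrm{P}=\mathrm{NP}$. The reduction in~\cite{APSSW} joins $k$ copies of an instance, which raises the optimum of a positive instance to $k$ and does not enlarge this ratio. As far as we know, no stronger bound has been published, and the following basic question has remained open.

\begin{question}\label{q:main}
Can the inversion number of an oriented graph be approximated within a constant factor in polynomial time?
\end{question}

We show that the answer is no, unless $\mathrm{P}=\mathrm{NP}$. Indeed, even an almost polynomial ratio is out of reach, and this remains so when one inversion is known to suffice.

\begin{theorem}\label{thm:np}
There is a constant $c$ such that it is NP-hard to distinguish, among oriented graphs $D$ on $n$ vertices, those with $\inv(D)=1$ from those with $\inv(D)\ge n^{1/(\log\log n)^c}$.
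\end{theorem}

A standard average-case assumption, recalled in Section~\ref{sec:prelim}, gives a polynomial gap.

\begin{theorem}\label{thm:pc}
Assume the planted clique conjecture, and let $0<\varepsilon<1/2$. No randomised polynomial-time algorithm distinguishes, among oriented graphs $D$ on $n$ vertices, those with $\inv(D)=1$ from those with $\inv(D)\ge n^{1/2-\varepsilon}$.
\end{theorem}

Both theorems hold even when every strong component of $D$ is a directed cycle or a single vertex. In such graphs, a smallest feedback vertex set or feedback arc set is trivial to find.

Our starting point is the method that Behague, Johnston, Morrison and Ogden~\cite{BJMO} used for dijoins. They regard a decycling family as a system of subgraph complementations in the sense of Buchanan, Purcell and Rombach~\cite{BPR}, and so as a linear order together with a matrix of small rank over $\F_2$. This translation also appears in~\cite{PKT}. They then use the fact that the block of the matrix between two joined tournaments is a staircase.

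We apply this method to a join of many directed cycles from which some edges have been deleted. The deleted edges become unconstrained entries of the matrix, and these encode a hard problem. A staircase argument shows that an order arising from a matrix of small rank must keep almost all of the cycles apart.

Section~\ref{sec:prelim} collects the definitions and the complexity-theoretic input, and Section~\ref{sec:rank} contains what we need about minimum rank. The two theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$ and ranks are over $\F_2$. In an oriented graph, $uv$ is the edge directed from $u$ to $v$, and two vertices are \emph{adjacent} if an edge joins them in either direction. We write $\mathbf{1}_A$ for the indicator vector of a set $A$.

A \emph{partitioned graph} is an undirected graph $H$ together with a partition of $V(H)$ into non-empty parts $V_1,\dots,V_N$. A \emph{partial transversal} is a set with at most one vertex in each part. It is a \emph{transversal} if it meets every part.

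A family of sets is a \emph{chain} if it is totally ordered by inclusion. We will use the following fact about chains.

\begin{observation}\label{obs:chain}
Let $(A_i)_{i\in I}$ be distinct sets forming a chain, and let $F$ be a forest on $I$. Then the vectors $\mathbf{1}_{A_i}+\mathbf{1}_{A_j}$, for $ij\in E(F)$, are linearly independent over $\F_2$.
\end{observation}

\begin{proof}
Take a non-empty set of edges of $F$, and let $J$ be the set of vertices incident with an odd number of them. Then $|J|\ge2$, and the corresponding vectors sum to $\sum_{i\in J}\mathbf{1}_{A_i}$. This sum is non-zero at any element that lies in the largest of these sets but not in the second largest.
\end{proof}

A \emph{constraint system of arity $q$} consists of a set of variables over a finite alphabet and a list of constraints. Each constraint names at most $q$ variables and explicitly lists the assignments to them that it allows. The \emph{value} $\val(\Phi)$ of a system $\Phi$ is the largest proportion of its constraints satisfied by a single assignment.

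We use the PCP theorem of Dinur, Harsha and Kindler in the following form. There is one constraint for each random string of their verifier, and the lists have polynomial length because the verifier reads $O(\log m)$ bits in total.

\begin{theorem}[\cite{DHK}]\label{thm:pcp}
There are constants $\gamma,c_0>0$ and a polynomial-time algorithm that converts a $3$-SAT formula $\varphi$ of sufficiently large length $m$ into a constraint system $\Phi$ of arity $q\le(\log\log m)^{c_0}$ such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\val(\Phi)=1$;
\item if $\varphi$ is unsatisfiable, then $\val(\Phi)\le m^{-\gamma}$.
\end{enumerate}
\end{theorem}

The planted clique problem was introduced by Jerrum~\cite{Jer} and Ku\v{c}era~\cite{Kuc}. Planted cliques of size $\Omega(\sqrt m)$ can be found efficiently~\cite{AKS}, and the conjecture says that this exponent is best possible. It is needed only for Theorem~\ref{thm:pc}.

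\begin{conjecture}[Planted clique conjecture]\label{conj:pc}
Let $0<\eta<1/2$. Consider the random graph $G(m,1/2)$, and the same graph with a clique added on a uniformly random set of $\lceil m^{1/2-\eta}\rceil$ vertices. No randomised polynomial-time algorithm identifies which of these distributions its input came from, with probability at least $2/3$ in both cases, for all large $m$.
\end{conjecture}

\section{Inversions and minimum rank}\label{sec:rank}

We first pass from decycling families to matrices. We then bound the ranks of the matrices that will arise from random graphs.

\subsection{Background on minimum rank}

We need only one direction of the correspondence in~\cite{BJMO,PKT}, but we need it for oriented graphs that are not tournaments.

\begin{observation}\label{obs:matrix}
Let $D$ be an oriented graph. There are a linear order $\prec$ on $V(D)$ and a symmetric matrix $M$ over $\F_2$, indexed by $V(D)$ and of rank at most $\inv(D)$, such that for every edge $uv$ of $D$,
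\[
M(u,v)=1\quad\text{if and only if}\quad v\prec u .
\]
\end{observation}

\begin{proof}
Take a shortest decycling family $X_1,\dots,X_k$, and let $\prec$ be a topological order of the acyclic graph that it produces. Put $M=\sum_{i}\mathbf{1}_{X_i}\mathbf{1}_{X_i}^{T}$. Then $M(u,v)$ is the parity of the number of times that the edge $uv$ is reversed.
\end{proof}

Note that the observation says nothing about the diagonal of $M$ or about its entries at non-adjacent pairs.

Say that a matrix $Q$ over $\F_2$, not necessarily symmetric, \emph{fits} an undirected graph $H$ if it is indexed by $V(H)$, its diagonal entries are all $1$, and $Q(u,v)=0$ whenever $u$ and $v$ are adjacent. Let $\mrk(H)$ be the least rank of a matrix that fits $H$. This is the minrank parameter of Haemers~\cite{Hae}, applied to the complement of $H$. A clique of $H$ indexes an identity submatrix of any fitting matrix, which gives the following bound.

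\begin{observation}\label{obs:clique}
Every clique of $H$ has at most $\mrk(H)$ vertices.
\end{observation}

\subsection{Minimum rank in random graphs}

Golovnev, Regev and Weinstein~\cite{GRW} showed that $G(m,1/2)$ typically has minrank $\Theta(m/\log m)$. We need a lower bound that holds for all induced subgraphs at once. The proof below is their sparse basis argument, with a union bound over vertex sets added.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $m\to\infty$, the graph $H=G(m,1/2)$ satisfies
\[
\mrk(H[S])\ge\frac{|S|}{100\log m}\qquad\text{for every }S\subseteq V(H).
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $S$. Among all non-empty sets $S$ and matrices $Q$ fitting $H[S]$, choose a pair minimising $\rho=r/s$, where $r=\rank(Q)$ and $s=|S|$. Thus $\rho<1/(100\log m)$.

Let $\Gamma$ be the graph on $S$ in which $u$ and $v$ are adjacent if $Q(u,v)=1$ or $Q(v,u)=1$, and let $\ell$ be its number of edges. No edge of $\Gamma$ is an edge of $H$. An independent set of $\Gamma$ indexes an identity submatrix of $Q$, and so has size at most $r$. By Tur\'an's theorem,
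\begin{equation}\label{eq:turan}
\ell\ge\frac{s}{2}\Big(\frac sr-1\Big)\ge49s\log m .
\end{equation}
In particular, $Q$ has at most $s+2\ell\le3\ell$ entries equal to $1$.

We next find a basis of rows containing at most $3\rho\ell$ ones. List the rows in order of their weights $w_1\le\dots\le w_s$, and pick a basis greedily from this list. By the minimality of $\rho$, every $j\times j$ principal submatrix has rank at least $\rho j$, and hence so do any $j$ rows. The $i$th basis row is therefore among the first $\lfloor(i-1)/\rho\rfloor+1$ rows. Its weight is then at most $w_{\lfloor x\rfloor+1}$ for every real $x\in[(i-1)/\rho,i/\rho)$. Integrating over $x\in[0,s)$ shows that the basis has total weight at most $\rho\sum_jw_j\le3\rho\ell$. The same argument gives a basis of columns with at most $3\rho\ell$ ones.

If $I$ and $J$ index these two bases, then $Q[I,J]$ is invertible and
\[
Q=Q[S,J]\,Q[I,J]^{-1}\,Q[I,S].
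\]
Every row and column of $Q$ is non-zero, so $Q$ is determined by $S$, the positions of the ones in the basis rows, and the positions of the ones in the basis columns. By~\eqref{eq:turan} and the bound on $\rho$, the number of possible pairs $(S,Q)$ with a given value of $\ell$ is at most
\[
(m+1)^{\ell/(49\log m)}\,(m^2+1)^{6\ell/(100\log m)}\le2^{2\ell/49+18\ell/100}\le2^{\ell/4}.
\]
Each such $Q$ fits $H[S]$ with probability $2^{-\ell}$. Since $\ell\ge49\log m$, the probability that the inequality fails is at most $\sum_{\ell\ge49\log m}2^{-3\ell/4}=o(1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:np} and~\ref{thm:pc}}\label{sec:proofs}

Both theorems follow from a single reduction.

\begin{lemma}\label{lem:reduction}
Given a partitioned graph $H$ with $N\ge1$ parts, one can construct in polynomial time an oriented graph $D$ on $3|V(H)|+N$ vertices, whose strong components are directed cycles and single vertices, such that the following hold.
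\begin{enumerate}
\item If $H$ has an independent transversal, then $\inv(D)=1$.
\item If $\inv(D)=k$, then $k\ge1$ and $H$ has a partial transversal $S$ with
\[
|S|\ge N-4k\qquad\text{and}\qquad\mrk(H[S])\le k .
\]
\end{enumerate}
\end{lemma}

We postpone the proof of the lemma and first deduce the theorems. For Theorem~\ref{thm:np}, we apply the lemma to the conflict graph of Feige, Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS}. The final step, choosing values at random from short lists, is standard for label cover problems (see~\cite{DS}).

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Let $\varphi$ be a $3$-SAT formula of large length $m$. Let $\Phi$ be the system given by Theorem~\ref{thm:pcp}, let $N$ be its number of constraints, and write $\delta=m^{-\gamma}$. We may assume that every constraint allows some assignment, since otherwise $\varphi$ is seen to be unsatisfiable.

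Define a partitioned graph $H$ whose $i$th part has one vertex for each assignment allowed by the $i$th constraint. Two vertices in different parts are adjacent if they give different values to some variable. Let $D$ be the oriented graph given by Lemma~\ref{lem:reduction}, and let $n$ be its order.

If $\varphi$ is satisfiable, then the restrictions of an assignment satisfying $\Phi$ form an independent transversal of $H$. Hence $\inv(D)=1$.

Now let $\varphi$ be unsatisfiable. Any one constraint can be satisfied, so $N\ge1/\delta$. Put $k=\inv(D)$ and suppose that $k\le\delta^{-1/(2q)}$. For large $m$ we have $4k\le4\delta^{-1/2}\le N/2$. Lemma~\ref{lem:reduction} therefore gives a partial transversal $S$ with $|S|\ge N/2$ and $\mrk(H[S])\le k$.

For each variable $x$, let $L(x)$ be the set of values given to $x$ by the members of $S$. Choosing one member of $S$ for each of these values produces a clique, so $|L(x)|\le k$ by Observation~\ref{obs:clique}. Give each variable $x$ a value chosen uniformly and independently from $L(x)$, or an arbitrary value if $L(x)$ is empty. This assignment extends any fixed member of $S$ with probability at least $k^{-q}\ge\delta^{1/2}$. Consequently
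\[
\val(\Phi)\ge\tfrac12\delta^{1/2}>\delta,
\]
contrary to Theorem~\ref{thm:pcp}.

Thus $\inv(D)>m^{\gamma/(2q)}$. Since $m^\gamma\le N\le n\le m^{O(1)}$ and $q\le(\log\log m)^{c_0}$, it follows for large $m$ that $\inv(D)\ge n^{1/(\log\log n)^{c_0+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Suppose that such an algorithm exists. By repetition, we may take its error probability to be at most $1/10$. Let $\eta=\varepsilon/3$, and let $G$ be drawn from one of the two distributions in Conjecture~\ref{conj:pc}.

Let $H$ be the complement of $G$, and put $N=\lfloor m^{1/2-2\eta}\rfloor$. Place each vertex in one of $N$ parts, uniformly and independently. A given set of at least $m^{1/2-\eta}$ vertices misses some part with probability at most $N\exp(-m^{\eta})=o(1)$. In particular, all the parts are non-empty with probability $1-o(1)$. In that case let $D$ be given by Lemma~\ref{lem:reduction}. It has $n\le4m$ vertices.

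If a clique was planted, then with probability $1-o(1)$ it meets every part. Then $H$ has an independent transversal and $\inv(D)=1$.

Otherwise $H$ is distributed as $G(m,1/2)$. Put $k=\inv(D)$. Lemmas~\ref{lem:random} and~\ref{lem:reduction} show that, with probability $1-o(1)$, we have $100k\log m\ge N-4k$. For large $m$ this gives
\[
k\ge\frac{N}{104\log m}\ge n^{1/2-\varepsilon}.
\]
Running the algorithm on $D$ therefore identifies the distribution of $G$ with probability at least $9/10-o(1)$, contradicting Conjecture~\ref{conj:pc}.
\end{proof}

The proof of Lemma~\ref{lem:reduction} needs a fact about staircases. The rows of a staircase matrix, as in~\cite{BJMO}, are the indicator vectors of sets in a chain. We will meet a sum of two staircases whose rows and columns are ordered differently. The next lemma says that, if this sum has small rank, then most steps of the first staircase coincide with steps of the second.

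\begin{lemma}\label{lem:staircase}
Let $A_1,\dots,A_N$ be distinct subsets of a set $W$ forming a chain, and let $B_0,\dots,B_N$ be distinct subsets of $W$ forming another chain. Let $Y_1,\dots,Y_N$ be disjoint non-empty sets with union $Y$, and let $g\colon Y\to\{0,\dots,N\}$. Suppose that the vectors
\[
\mathbf{1}_{A_i}+\mathbf{1}_{B_{g(y)}}\qquad(1\le i\le N,\ y\in Y_i)
\]
span a space of dimension at most $k$. Then, for all but at most $3k$ indices $i$, the function $g$ is constant on $Y_i$ and its value there is not taken on $Y\setminus Y_i$.
\end{lemma}

\begin{proof}
Let $R$ be the span of these vectors. Form a graph on $\{1,\dots,N\}$ by joining distinct $i$ and $j$ whenever $g(Y_i)\cap g(Y_j)\ne\emptyset$. For each edge $ij$, adding two of the given vectors shows that $\mathbf{1}_{A_i}+\mathbf{1}_{A_j}\in R$. By Observation~\ref{obs:chain}, every forest in this graph has at most $k$ edges. Hence at most $2k$ indices are not isolated.

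For each isolated index $i$ such that $g$ is not constant on $Y_i$, choose two values $h_i\ne h_i'$ in $g(Y_i)$. Then $\mathbf{1}_{B_{h_i}}+\mathbf{1}_{B_{h_i'}}\in R$. The pairs $\{h_i,h_i'\}$ are disjoint, so Observation~\ref{obs:chain} shows that there are at most $k$ of them. Every remaining index has the required property.
\end{proof}

We can now give the reduction. Once the cycles have been separated, we look at the first vertex of each of them. This device was used by Pouzet, Si Kaddour and Thatte~\cite{PKT} for joins of directed triangles (see also~\cite{APSSW}).

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For each vertex $v$ of $H$, create three vertices $z_v$, $a_v$ and $b_v$. For each part $V_i=\{v_1,\dots,v_t\}$, let $C_i$ be the directed cycle
\[
z_{v_1}\to a_{v_1}\to b_{v_1}\to z_{v_2}\to a_{v_2}\to b_{v_2}\to\dots\to z_{v_t}\to a_{v_t}\to b_{v_t}\to z_{v_1}.
\]
Add a set $W=\{w_1,\dots,w_N\}$ of further vertices, and arrange everything into the sequence of \emph{blocks}
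\[
\{w_1\},\ C_1,\ \{w_2\},\ C_2,\ \dots,\ \{w_N\},\ C_N .
\]
Join every two vertices in different blocks by an edge directed from the earlier block to the later one, with one exception. If $u$ and $v$ lie in different parts and are not adjacent in $H$, then put no edges between $\{a_u,b_u\}$ and $\{a_v,b_v\}$.

This defines $D$. Its strong components are the blocks, and $\inv(D)\ge1$. Note that each $z_v$ and each $w_j$ is adjacent to every vertex outside its own block.

Suppose that $S$ is an independent transversal of $H$, and invert $\bigcup_{v\in S}\{a_v,b_v\}$. The only edges inside this set are the edges $a_vb_v$ with $v\in S$. So exactly one edge of each $C_i$ is reversed, and all edges between blocks still point forwards. The result is acyclic, which proves the first statement.

For the second statement, let $k=\inv(D)$, and take $\prec$ and $M$ from Observation~\ref{obs:matrix}.

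\begin{claim}\label{cl:apart}
There is a set $I$ of at least $N-3k$ indices such that, for all distinct $i,j\in I$, one of the cycles $C_i$ and $C_j$ lies entirely before the other in $\prec$.
\end{claim}

\begin{proof}
Let $A_i=\{w_1,\dots,w_i\}$, and let $B_h$ consist of the first $h$ elements of $W$ in the order $\prec$. For a vertex $y\notin W$, let $g(y)$ be the number of elements of $W$ that precede $y$ in $\prec$.

A vertex $y\in V(C_i)$ is adjacent to all of $W$. Its in-neighbours in $W$ form the set $A_i$, and its predecessors in $W$ form the set $B_{g(y)}$. Hence the row of $M$ indexed by $y$, restricted to the columns in $W$, equals
\[
\mathbf{1}_{A_i}+\mathbf{1}_{B_{g(y)}}.
\]
These rows span a space of dimension at most $k$. By Lemma~\ref{lem:staircase} with $Y_i=V(C_i)$, there is a set $I$ of at least $N-3k$ indices such that $g$ is constant on each $C_i$ with $i\in I$, and these constants are distinct. Since $g(y)<g(y')$ implies $y\prec y'$, the claim follows.
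\end{proof}

For $i\in I$, let $x_i$ be the first vertex of $C_i$ in $\prec$. Let $p_i$ and $q_i$ be its in-neighbour and its out-neighbour on $C_i$. Define a matrix $Q$, indexed by $I$, by
\[
Q(i,j)=M(x_i,p_j)+M(x_i,q_j).
\]
This is a sum of two submatrices of $M$ with the same rows, so each of its columns lies in the column space of $M$ restricted to those rows. Thus $\rank(Q)\le k$.

\begin{claim}\label{cl:entries}
We have $Q(i,i)=1$ for all $i\in I$. If $i,j\in I$ are distinct and $x_i$ is adjacent to both $p_j$ and $q_j$, then $Q(i,j)=0$.
\end{claim}

\begin{proof}
The vertex $x_i$ precedes both $p_i$ and $q_i$, while $p_ix_i$ and $x_iq_i$ are edges of $D$. So $M(x_i,p_i)=1$ and $M(x_i,q_i)=0$.

Now let $i\ne j$. All edges between $C_i$ and $C_j$ have the same direction, so the edges joining $x_i$ to $p_j$ and to $q_j$ either both leave $x_i$ or both enter it. By Claim~\ref{cl:apart}, the vertices $p_j$ and $q_j$ also lie on the same side of $x_i$ in $\prec$. Hence $M(x_i,p_j)=M(x_i,q_j)$.
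\end{proof}

Let $I_0$ be the set of $i\in I$ for which $x_i$ is one of the vertices $z_v$. Such a vertex is adjacent to everything outside $C_i$, so $Q[I_0,I_0]$ is an identity matrix by Claim~\ref{cl:entries}. Therefore $|I_0|\le k$.

For each $i\in I\setminus I_0$, there is a vertex $v(i)\in V_i$ with $x_i\in\{a_{v(i)},b_{v(i)}\}$. Let $S$ be the set of these vertices $v(i)$. It is a partial transversal of size at least $N-4k$.

For $j\in I\setminus I_0$, one of $p_j$ and $q_j$ belongs to $\{a_{v(j)},b_{v(j)}\}$ and the other is of the form $z_v$. So if $v(i)$ and $v(j)$ are adjacent in $H$, then $x_i$ is adjacent in $D$ to both $p_j$ and $q_j$, and Claim~\ref{cl:entries} gives $Q(i,j)=0$. The principal submatrix of $Q$ on $I\setminus I_0$ therefore fits $H[S]$, and $\mrk(H[S])\le k$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:np} stops just short of a polynomial gap, and Theorem~\ref{thm:pc} obtains one only from an assumption stronger than $\mathrm{P}\ne\mathrm{NP}$.

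\begin{question}\label{q:poly}
Is there an $\varepsilon>0$ such that it is NP-hard to distinguish $\inv(D)=1$ from $\inv(D)\ge n^{\varepsilon}$?
\end{question}

The only loss in the proof of Theorem~\ref{thm:np} comes from the arity $q$. If Theorem~\ref{thm:pcp} holds with constant arity, as the sliding scale conjecture of Bellare, Goldwasser, Lund and Russell~\cite{BGLR} predicts, then the same proof answers Question~\ref{q:poly} positively. Less might suffice, since that proof uses only the cliques of $H[S]$, while Lemma~\ref{lem:reduction} controls its minimum rank.

In the other direction, we do not know how close the exponent $1/2$ in Theorem~\ref{thm:pc} is to the truth.

\begin{question}
Is there a $\delta>0$ and a polynomial-time algorithm that, given an $n$-vertex oriented graph with inversion number $1$, finds a decycling family of size $O(n^{1-\delta})$? Can $\delta$ be arbitrarily close to $1/2$?
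\end{question}

Finally, our reduction depends on the freedom to choose which edge of each cycle is reversed. This freedom disappears for the inversion distance between two given orientations of a graph, which Havet, H\"orsch and Rambaud~\cite{HHR} showed is NP-hard to compute. That problem is a form of low-rank matrix completion, and for the closely related minrank parameter, Chawin and Haviv~\cite{CH} have ruled out every constant ratio unless $\mathrm{P}=\mathrm{NP}$.

\begin{question}
Is it NP-hard to approximate the inversion distance between two orientations of an $n$-vertex graph within a factor of $2^{(\log n)^{1-\varepsilon}}$, for every $\varepsilon>0$?
\end{question}

\end{document}
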